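\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\Pq}{\mathscr{P}_q(H)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hs}[1]{\|#1\|_{L_2}}

\begin{document}
\title{\Large\bf Uniform Large Deviations for McKean-Vlasov Stochastic Evolution Equations with Fully Local Monotone Coefficients, without Compact Embedding}
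\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{145mm}
{\bf Abstract.} We prove a Freidlin-Wentzell large deviation principle, uniform over bounded sets of initial values, for McKean-Vlasov SPDEs whose coefficients are fully local monotone in both the state and the distribution. The embedding in the Gelfand triple need not be compact, the noise may depend on the gradient, and the coefficients are only measurable in time. The result holds for every family of solutions, including cases where solutions are not unique. The main step is a well-posedness theorem for fully local monotone SPDEs that uses no compact embedding. It is proved by comparing the Galerkin approximations with a time regularization of their weighted weak limit. Applications include porous media and $p$-Laplace equations on unbounded domains with distribution dependent diffusivity and nonlinear gradient noise, and fractional $p$-Laplace equations with superlinear noise in a range of exponents that had been left open.

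\vspace{3mm}{\bf Keywords:} McKean-Vlasov SPDE; Uniform large deviation principle; Fully local monotonicity; Gradient noise; Unbounded domain.
\end{minipage}
\end{center}

\section{Introduction}
A small noise large deviation principle (LDP) gives the exponential rate at which a randomly perturbed evolution concentrates on its deterministic limit. The theory goes back to Freidlin and Wentzell \cite{FW}. For nonlinear stochastic partial differential equations (SPDEs), most proofs now use the weak convergence method of Budhiraja and Dupuis \cite{BD}. Early applications to monotone equations and to hydrodynamical models are in \cite{CM,L1,RZ}. Salins \cite{Sa} gave a form of the method that yields uniformity over noncompact sets of initial values.

Two general results are available for coercive SPDEs with gradient noise. Pan, Shang, Zhai and Zhang \cite{PSZZ} proved the LDP for the fully local monotone equations of R\"ockner, Shang and Zhang \cite{RSZ}. Both papers assume that the embedding $V\subset H$ in the Gelfand triple is compact, which excludes the usual unbounded domains. Theewis and Veraar \cite{TV} need no compactness, but they work in the critical variational setting of \cite{AV}. There $V$ is a Hilbert space and the coercivity is quadratic, so degenerate operators of porous media or $p$-Laplace type are excluded. See also \cite{WZZ} for locally monotone equations with L\'evy noise without compactness, and \cite{Th} for an extension of \cite{TV} to noncoercive equations.

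Our subject is the McKean-Vlasov SPDE (MVSPDE)
\begin{equation}\label{mv}
dX^\e_t=A(t,X^\e_t,\Law_{X^\e_t})\,dt+\sqrt\e\,B(t,X^\e_t,\Law_{X^\e_t})\,dW_t,\qquad X^\e_0=x,
\end{equation}
in which $\Law_{X^\e_t}$ is the law of $X^\e_t$. Such equations describe one particle of a large weakly interacting system. In finite dimensions the LDP was proved in \cite{DST,HIP,LSZZ}. Hong, Li and Liu \cite[Theorem 2.1]{HLL} treated quasilinear MVSPDEs without compact embedding. They assume that $A$ is globally monotone and that $B$ is globally Lipschitz in the norm of $H$ and H\"older continuous in time. Hong, Hu and Liu \cite{HHL} allowed local monotonicity, with a factor that depends on only one of the two states and with no state dependent factor in front of the Wasserstein distance. Further well-posedness results, based on compactness, are in \cite{HLL2,HLL3}. Recently Wang, Chen and Wang \cite{WCW} obtained a uniform LDP, without time H\"older continuity, for McKean-Vlasov fractional $p$-Laplace equations on $\R^d$ with superlinear noise. Their proof covers only part of the range of growth exponents in which the equation is well posed.

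We prove a uniform LDP for (\ref{mv}) under hemicontinuity, coercivity, a growth bound and fully local monotonicity in the state and the law (Theorem \ref{main}). It contains the LDP of \cite{HLL} and, for coefficients independent of the law, those of both \cite{PSZZ} and \cite{TV}. To our knowledge it is new even in the latter case. It also removes the restriction on the exponents from the Freidlin-Wentzell uniform LDP of \cite{WCW}.

The main obstacle is to solve the equation with a frozen law, and the skeleton equation, when $V\subset H$ is not compact (Theorem \ref{wp}). The exponential weight used in \cite{LR0} to absorb the local monotonicity factor depends only on a test process. Under fully local monotonicity one needs a second weight $w^n$ that depends on the Galerkin approximation $u^n$. The weak limit of $w^nu^n$ then need not be the product of the weak limits; in \cite{RSZ} strong convergence is obtained from compactness instead. We take the quotient $v=\lim(w^nu^n)/\lim w^n$ as the candidate solution and compare $u^n$ with a finite dimensional process that relaxes quickly towards $v$. The relaxation term has a favourable sign in the limit, and this forces strong convergence of $u^n$. The relaxation is a stochastic version of the time regularization of Landes \cite{La}. We also use Minty's argument to identify the drift, the freezing of the law from \cite{LSZZ,HLL}, and the criterion of \cite{Sa}.

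Section 2 states the assumptions and results, Section 3 contains the proofs, and Section 4 treats examples.

\section{Main Results}
\subsection{Mathematical framework}
Let $U,H$ be separable Hilbert spaces. We write $\|\cdot\|$ for the norm of $H$ and $\hs{\cdot}$ for the Hilbert-Schmidt norm on $L_2(U,H)$. Let $V_1,\dots,V_\ell$ be reflexive Banach spaces, continuously embedded in $H$, such that $V:=V_1\cap\dots\cap V_\ell$ is dense in $H$. We give $V$ the sum of the norms. These spaces are separable and reflexive, and
$$V\subset H\subset V^*$$
is a Gelfand triple, whose duality is denoted by $\la\cdot,\cdot\ra$. The usual framework is the case $\ell=1$.

Fix exponents $\alpha_i>1$ and a set $J\subset\{1,\dots,\ell\}$, which may be empty. With $\alpha_i'=\alpha_i/(\alpha_i-1)$ and $\gamma_i=\alpha_i\vee2$, put
$$N(u)=\sum_{i=1}^\ell\|u\|_{V_i}^{\alpha_i},\qquad
S(u,v)=\sum_{i\in J}\|u-v\|_{V_i}^{\gamma_i}\big(1+\|u\|_{V_i}+\|v\|_{V_i}\big)^{\alpha_i-\gamma_i}.$$
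Fix also $q\in[2,\infty)$. Let $\Pq$ be the space of probability measures on $H$ with $\|\mu\|_q:=\mu(\|\cdot\|^q)^{1/q}<\infty$, equipped with the $L^q$-Wasserstein distance $\W_q$. A \emph{flow} is a bounded Borel map $[0,T]\to\Pq$.

Let $W$ be a cylindrical Wiener process on $U$, on a filtered probability space satisfying the usual conditions. The coefficients are Borel maps on $[0,T]\times V\times\Pq$. The map $B$ takes values in $L_2(U,H)$, and $A=A_0+A_1+\dots+A_\ell$, where $A_0$ takes values in $H$ and $A_i$ in $V_i^*$ for $i\ge1$.

\begin{hypothesis}\label{hyp}
There are $\kappa>0$, an integrable $f:[0,T]\to[1,\infty)$ and a nondecreasing function $R\mapsto K_R\ge1$ such that the following hold for all $R\ge0$, $t\in[0,T]$, $u,v\in V$ and $\mu,\nu\in\Pq$ with $\|u\|,\|v\|,\|\mu\|_q,\|\nu\|_q\le R$.
\begin{enumerate}
\item[{\bf(H1)}] (Hemicontinuity) For each $z\in V$, the map $s\mapsto\la A(t,u+sv,\mu),z\ra$ is continuous on $\R$.
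\item[{\bf(H2)}] (Coercivity)
$$2\la A(t,u,\mu),u\ra+\kappa\hs{B(t,u,\mu)}^2+K_R^{-1}N(u)\le f(t)\big(1+\|u\|^2+\|\mu\|_q^2\big).$$
\item[{\bf(H3)}] (Fully local monotonicity)
\begin{multline*}
2\la A(t,u,\mu)-A(t,v,\nu),u-v\ra+\kappa\hs{B(t,u,\mu)-B(t,v,\nu)}^2+K_R^{-1}S(u,v)\\
\le K_R\big(f(t)+N(u)+N(v)\big)\big(\|u-v\|^2+\W_q(\mu,\nu)^2\big).
\end{multline*}
\item[{\bf(H4)}] (Growth)
$$f(t)^{-1}\|A_0(t,u,\mu)\|^2+\sum_{i=1}^\ell\|A_i(t,u,\mu)\|_{V_i^*}^{\alpha_i'}\le K_R\big(f(t)+N(u)\big).$$
\end{enumerate}
\end{hypothesis}

\begin{Rem}
The constant $\kappa$ may be arbitrarily small and $K_R$ may grow arbitrarily fast. For $J=\emptyset$ the term $S$ vanishes. A nonempty $J$ serves only to strengthen the topology of the LDP.
\end{Rem}

Let $S_M=\{\phi\in L^2(0,T;U):\int_0^T\|\phi_t\|_U^2dt\le M\}$, with the weak topology, and let $\mathcal A_M$ be the set of progressively measurable processes with paths a.s.\ in $S_M$. For a flow $\mu$ and $\phi\in\mathcal A_M$ we consider the reference equation
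\begin{equation}\label{ref}
dY_t=\big[A(t,Y_t,\mu_t)+B(t,Y_t,\mu_t)\phi_t\big]dt+\sqrt\e\,B(t,Y_t,\mu_t)\,dW_t,\qquad Y_0=x.
\end{equation}

\begin{definition}
A solution of (\ref{ref}) is a continuous adapted $H$-valued process whose paths lie a.s.\ in $\bigcap_iL^{\alpha_i}(0,T;V_i)$ and which satisfies the integrated equation in $V^*$. A solution of (\ref{mv}) is a process $X^\e$ with $\sup_t\E\|X^\e_t\|^q<\infty$ that solves (\ref{ref}) with $\phi=0$ and $\mu_t=\Law_{X^\e_t}$.
\end{definition}

As in \cite{HLL,LSZZ}, the limit equation and the skeleton equation are
\begin{align}
\tfrac{d}{dt}X^{0,x}_t&=A(t,X^{0,x}_t,\delta_{X^{0,x}_t}),&X^{0,x}_0&=x,\label{lim}\\
\tfrac{d}{dt}\bar X^{x,\phi}_t&=A(t,\bar X^{x,\phi}_t,\delta_{X^{0,x}_t})+B(t,\bar X^{x,\phi}_t,\delta_{X^{0,x}_t})\phi_t,&\bar X^{x,\phi}_0&=x.\label{sk}
\end{align}

\begin{theorem}\label{wp}
Assume Hypothesis \ref{hyp} and let $x\in H$. For every flow $\mu$ and every $\e\in[0,\kappa)$, equation (\ref{ref}) with $\phi=0$ has a unique solution, and this solution is adapted to the augmented filtration of $W$. Equations (\ref{lim}) and (\ref{sk}) also have unique solutions, the latter for every $\phi\in L^2(0,T;U)$.
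\end{theorem}

The LDP will hold for any family of solutions of (\ref{mv}). The next result supplies such families. Put $\e_0=\kappa/(8q)$.

\begin{proposition}\label{ex}
Assume Hypothesis \ref{hyp} and one of the following conditions.
\begin{enumerate}
\item[{\bf(E1)}] There is a bounded linear operator $\K$ on $H$, compact as a map from $V$ to $H$, such that $(A,B)(t,u,\mu)=(A',B')(t,u,\mu\circ\K^{-1})$, where $(A',B')$ satisfies Hypothesis \ref{hyp} with the same $\kappa$.
\item[{\bf(E2)}] For each $r$ there is $C_r$ such that, for all $u,v\in V$ and $\|\mu\|_q,\|\nu\|_q\le r$, the sum of the first two terms in (H3) is at most $C_rf(t)(\|u-v\|^2+\W_q(\mu,\nu)^2)$.
\end{enumerate}
Then (\ref{mv}) has a solution for all $x\in H$ and $\e\le\e_0$. Under (E2) it is unique.
\end{proposition}

Condition (E1) holds with $\K=0$ if the coefficients do not depend on the law, and with $\K=\mathrm{id}$ if $V\subset H$ is compact.

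\subsection{Large deviation principle}
The path space is the separable Banach space
$$E=C([0,T];H)\cap\bigcap_{i\in J}L^{\alpha_i}(0,T;V_i).$$
For $x\in H$ and $g\in E$ define, with $\inf\emptyset=\infty$,
\begin{equation}\label{rf}
I_x(g)=\inf\Big\{\frac12\int_0^T\|\phi_t\|_U^2dt:\ \bar X^{x,\phi}=g\Big\},\qquad\Phi_x(s)=\{g\in E:I_x(g)\le s\}.
\end{equation}
The rate function $I_x$ is called \emph{good} if every $\Phi_x(s)$ is compact.

\begin{definition}
A family $X^{\e,x}$ of $E$-valued random variables satisfies the \emph{LDP uniformly over} $O\subset H$ if, for all $\delta,s_0>0$,
\begin{gather*}
\liminf_{\e\to0}\ \inf_{x\in O}\ \inf_{g\in\Phi_x(s_0)}\Big(\e\log\PP\big(\|X^{\e,x}-g\|_E<\delta\big)+I_x(g)\Big)\ge0,\\
\limsup_{\e\to0}\ \sup_{x\in O}\ \sup_{0\le s\le s_0}\Big(\e\log\PP\big(\mathrm{dist}_E(X^{\e,x},\Phi_x(s))\ge\delta\big)+s\Big)\le0.
\end{gather*}
\end{definition}

For a single $x$ and a good rate function, this is equivalent to the usual bounds on open and closed sets \cite[Theorem 3.3.3]{FW}.

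Identify $W$ with the sequence of its coordinates. Suppose that $X^{\e,x}=\G^\e_x(\sqrt\e W)$ and $\bar X^{x,\phi}=\G^0_x(\int_0^\cdot\phi_sds)$, where $\G^\e_x$ and $\G^0_x$ are measurable $E$-valued maps. We shall verify the following.

\medskip
\noindent\textbf{Condition (A).} (i) For all $M,\delta>0$,
$$\lim_{\e\to0}\ \sup_{x\in O}\ \sup_{\phi\in\mathcal A_M}\PP\Big(\Big\|\G^\e_x\Big(\sqrt\e W+\int_0^\cdot\phi_sds\Big)-\bar X^{x,\phi}\Big\|_E>\delta\Big)=0.$$
(ii) For all $x$ and $M$, the map $S_M\ni\phi\mapsto\bar X^{x,\phi}\in E$ is continuous.

\medskip
Since $S_M$ is compact, (ii) implies that $I_x$ is good.

\begin{lemma}[{\cite[Theorems 2.9 and 2.12]{Sa}}]\label{crit}
Under Condition (A), $X^{\e,x}$ satisfies the LDP uniformly over $O$ with the rate functions (\ref{rf}).
\end{lemma}

Our main result is the following.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and let $O\subset H$ be bounded. For $x\in O$ and all sufficiently small $\e>0$, let $X^{\e,x}$ be any solution of (\ref{mv}). Then $X^{\e,x}$ satisfies the LDP on $E$ uniformly over $O$, with the good rate functions (\ref{rf}).
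\end{theorem}

\begin{Rem}
(i) The first four assumptions of \cite{HLL} imply Hypothesis \ref{hyp} and (E2), with $\ell=1$, $q=2$ and $J=\emptyset$. Their fifth assumption, the time H\"older continuity, is not needed. The fully local monotone conditions of \cite{PSZZ,RSZ} correspond to $\ell=1$ and a polynomial $K_R$, together with compactness of $V\subset H$. The setting of \cite{TV} is checked in Section \ref{cv}.

(ii) We do not claim that (\ref{mv}) has a solution under Hypothesis \ref{hyp} alone, and uniqueness can fail (Section \ref{sde}). Theorem \ref{wp} leaves out the endpoint $\e=\kappa$, which plays no role as $\e\to0$. The noncoercive equations of \cite{Th} are not covered.
\end{Rem}

\section{Proof of main result}
Replacing $(B,\e,\phi)$ by $(\sqrt\kappa B,\e/\kappa,\phi/\sqrt\kappa)$, we assume $\kappa=1$. Constants may depend on $T$ and on the data of Hypothesis \ref{hyp}. We often omit the argument $t$.

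\subsection{A priori estimates}
Let $\|u\|,\|\mu\|_q\le R$ and $\eta>0$. By (H4) and Young's inequality,
\begin{equation}\label{young}
|\la A(u,\mu),z\ra|\le\eta\big(f+N(u)\big)+C_{R,\eta}\big(N(z)+f\|z\|^2\big),\qquad z\in V,
\end{equation}
and the same holds with $\eta$ and $C_{R,\eta}$ interchanged. Together with (H2) this gives
\begin{equation}\label{gr}
\|A(u,\mu)\|_{V^*}\le\eta N(u)+C_{R,\eta}f,\qquad\hs{B(u,\mu)}^2\le C_R\big(f+N(u)\big).
\end{equation}

For fixed $t$, the map $A$ is demicontinuous and $B$ is continuous on $V\times\Pq$. Indeed, let $(u_k,\mu_k)\to(u,\mu)$ and let $\chi$ be a weak limit point of the bounded sequence $A(u_k,\mu_k)$. By (H3), $s\la\chi-A(u-sz,\mu),z\ra\le Cs^2$ for $z\in V$ and $|s|\le1$, with $C$ independent of $s$. Hence $\chi=A(u,\mu)$ by (H1). The continuity of $B$ follows from (H3) applied to $(u_k,\mu_k)$ and $(u,\mu)$.

We use It\^o's formula in the following form \cite[Theorem 2.1]{GS}. Let $Y,a_0,a_1,\dots,a_\ell$ be progressively measurable, with paths
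$$Y\in L^\infty(0,T;H)\cap\bigcap_iL^{\alpha_i}(0,T;V_i),\qquad a_0\in L^1(0,T;H),\qquad a_i\in L^{\alpha_i'}(0,T;V_i^*).$$
Let $a=\sum_{i\ge0}a_i$ and let $\mathcal M$ be a continuous $H$-valued local martingale starting at $0$. If $Y_t=x+\int_0^ta_sds+\mathcal M_t$ holds $dt\otimes\PP$-a.e., then the right side is a continuous $H$-valued version of $Y$, and $d\|Y\|^2=2\la a,Y\ra dt+2\la Y,d\mathcal M\ra+d[\mathcal M]$.

For a process $Y$ put
$$\Gamma_t(Y)=\sup_{s\le t}\|Y_s\|+\int_0^tN(Y_s)ds,\qquad\tau_R(Y)=\inf\{t:\Gamma_t(Y)\ge R\}\wedge T.$$

\begin{lemma}\label{en}
Let $Y$ solve (\ref{ref}) with $\|x\|\le r$, $\sup_t\|\mu_t\|_q\le r$ and $\phi\in\mathcal A_M$.
\begin{enumerate}
\item[(i)] If $\phi=0$ and $\e\le1$, then $\PP(\Gamma_T(Y)\ge R)\le\pi(R)$, where the function $\pi$ depends only on $r$ and $\pi(R)\to0$ as $R\to\infty$.
\item[(ii)] There are $C$ and $R_0>r$, depending only on $r$ and $M$, such that for $\e\le\e_0$
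$$\E\sup_t\|Y_t\|^{2q}\le C,\qquad\PP(\Gamma_T(Y)\ge R_0)\le2^{-1/(4\e)}.$$
For $\e=0$ this probability is zero.
\item[(iii)] If $\phi=0$ and $\e\le\e_0$, then, with $C_0$ independent of $r$,
$$\E\|Y_t\|^q\le C_0\Big(1+\|x\|^q+\int_0^tf(s)\|\mu_s\|_q^q\,ds\Big).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Theta_t=1+r^2+\|Y_t\|^2+\int_0^tN(Y_s)/K_{r\vee\|Y_s\|}\,ds$ and $h=f+2\|\phi\|_U^2$. Since $2\la B\phi,Y\ra\le\frac12\hs B^2+2\|\phi\|_U^2\|Y\|^2$, condition (H2) gives
$$d\Theta\le\big[h\Theta-(\tfrac12-\e)\hs B^2\big]dt+dm,\qquad d[m]\le4\e\Theta\hs B^2dt,$$
where $m$ is a local martingale. For $k\ge1$, the It\^o correction in $d\Theta^k$ is at most $2k(k-1)\e\Theta^{k-1}\hs B^2dt$. Hence $(e^{-\int_0^th}\Theta_t)^k$ is a nonnegative local supermartingale if $(2k-1)\e\le\frac12$. When $\phi=0$, the number $\frac12$ can be replaced by $1$. With $c=(1+2r^2)e^{\|f\|_{L^1}+2M}$, the maximal inequality yields
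$$\PP\big(\sup_t\Theta_t\ge cL\big)\le L^{-k},\qquad L\ge1.$$
On the complementary event, $\Gamma_T(Y)<\sqrt{cL}+cLK_{\sqrt{cL}}$. Taking $k=1$ proves (i), and taking $k=1/(4\e)\ge2q$ proves (ii). If $\e=0$, then $\Theta\le c$.

For (iii), apply the same computation to $\Theta=1+\|Y\|^2$ with $k=q/2$. The drift of $\Theta^{q/2}$ is at most $qf(\Theta^{q/2}+\|\mu_t\|_q^q)$, and Gronwall's lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{wp}}
Fix $\e<1$ and $r\ge\|x\|\vee\sup_t\|\mu_t\|_q$, and write $A(u),B(u)$ for $A(t,u,\mu_t),B(t,u,\mu_t)$. If $Y,Y'$ are solutions and $R>r$, then by (H3) the process
$$\exp\Big(-K_R\int_0^t\big(f+N(Y)+N(Y')\big)ds\Big)\|Y_t-Y'_t\|^2,$$
stopped at $\tau_R(Y)\wedge\tau_R(Y')$, is a nonnegative local supermartingale starting at $0$. This proves uniqueness.

For existence, give $\Omega_T=[0,T]\times\Omega$ the progressive $\sigma$-field and the measure $dt\otimes\PP$, and let $\VV=\bigcap_iL^{\alpha_i}(\Omega_T;V_i)$.

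\medskip
\noindent\textbf{Step 1: Galerkin approximations.} Define
$$D(u,v)=\|u-v\|^2+\hs{B(u)-B(v)}^2+|\la A(u)-A(v),u-v\ra|.$$
For $\|u\|,\|v\|,r\le R$, let $F_1=K_R(f+N(u)+N(v))\|u-v\|^2$ and $F_2=F_1-2\la A(u)-A(v),u-v\ra$. By (H3), $F_2\ge\hs{B(u)-B(v)}^2$, so $D\le2(F_1+F_2)$. With $c=(1-\e)/2$ we obtain
\begin{equation}\label{def}
2\la A(u)-A(v),u-v\ra+\e\hs{B(u)-B(v)}^2+cD(u,v)\le2F_1.
\end{equation}

Choose an orthonormal basis $(e_k)\subset V$ of $H$ whose span is dense in $V$. Let $H_n=\mathrm{span}\{e_1,\dots,e_n\}$ and $P_n=\sum_{k\le n}\la\cdot,e_k\ra e_k$. Let $Q_n$ be finite rank orthogonal projections on $U$ increasing to the identity. The equation
$$du^n=P_nA(u^n)dt+\sqrt\e\,P_nB(u^n)Q_n\,dW,\qquad u^n_0=P_nx,$$
on $H_n$ has coefficients that are continuous in the state, locally weakly monotone, weakly coercive, and locally bounded by integrable functions of $t$. It therefore has a unique global strong solution \cite[Theorem 3.1.1]{LR}. The projected coefficients satisfy (H2) on $H_n$, so the proof of Lemma \ref{en}(i) gives
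\begin{equation}\label{tight}
\sup_n\PP(\Gamma_T(u^n)\ge R)\le\pi(R).
\end{equation}

\noindent\textbf{Step 2: the weighted weak limit.} Fix an integer $R>r$. Put $K=2K_{R+1}$, $\tau_n=\tau_R(u^n)$ and
$$w^n_t=1_{\{t<\tau_n\}}\exp\Big(KR-K\int_0^tN(u^n_s)ds\Big).$$
Then $w^n$ is nonincreasing in $t$, and $1\le w^n_t\le e^{KR}$ for $t<\tau_n$. By (\ref{gr}) and a diagonal argument we pass to a subsequence, the same for all $R$, along which
\begin{itemize}
\item $w^n\to w$ weakly$^*$ in $L^\infty(\Omega_T)$;
\item $w^nu^n\to y$ weakly$^*$ in $L^\infty(\Omega_T;H)$ and weakly in each $L^{\alpha_i}(\Omega_T;V_i)$;
\item $w^nB(u^n)\to b$ weakly in $L^2(\Omega_T;L_2(U,H))$.
\end{itemize}
The convex constraint $\|w^nu^n\|\le Rw^n$ passes to the limit, so $\|y\|\le Rw$.

By Mazur's lemma, a sequence of convex combinations of the $w^n$ converges to $w$ a.e. We take its upper limit as our version of $w$. This version is adapted and nonincreasing in $t$. By Fatou's lemma and (\ref{tight}), $\E(1-w_t)^+\le\pi(R)$ for $t<T$. Hence the stopping time $\sigma=\inf\{t:w_t\le\frac12\}\wedge T$ satisfies
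\begin{equation}\label{sig}
\PP(\sigma<T)\le2\pi(R).
\end{equation}
Define
$$v=1_{\{t<\sigma\}}\,y/w,\qquad\beta=1_{\{t<\sigma\}}\,b/w.$$
Then $v\in\VV$, $\|v\|\le R$ and $\beta\in L^2(\Omega_T;L_2(U,H))$.

\medskip
\noindent\textbf{Step 3: test processes.} Let $(T_\lambda z)_t=\int_0^t\lambda e^{-\lambda(t-s)}z_sds$. The operators $T_\lambda$ are contractions on $\VV$ and converge strongly to the identity as $\lambda\to\infty$. For $j\in\mathbb N$ put
$$\beta^j=1_{\{\hs\beta\le j\}}P_j\beta Q_j,\qquad M^j=\sqrt\e\int_0^\cdot\beta^jdW.$$
Then $\beta^j\to\beta$ in $L^2$. The process $M^j$ is continuous and $H_j$-valued, it starts at $0$, and its supremum has moments of all orders. Thus $\sup_t\|M^j_t-(T_\lambda M^j)_t\|_V\to0$ as $\lambda\to\infty$, a.s.\ and in all moments. Choose $\lambda_j\ge j$ such that
$$\|e^{-\lambda_j\cdot}P_jx\|_\VV+\|M^j-T_{\lambda_j}M^j\|_\VV+\E\sup_t\|M^j_t-(T_{\lambda_j}M^j)_t\|\le1/j.$$
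Next choose a progressively measurable $v^j$, with values in some $H_{k_j}$, $k_j\ge j$, such that
\begin{equation}\label{vj}
\|v^j\|\le R,\qquad\|v^j-v\|_\VV+\lambda_j\E\int_0^T\|v^j-v\|^2dt\le1/j.
\end{equation}
To find it, approximate $v$ in $\VV$ by simple functions with values in $\bigcup_kH_k$ and retract them radially onto the $H$-ball of radius $R$. By dominated convergence the retracted functions tend to $v$ in $\VV$ and in $L^2(\Omega_T;H)$.

Set
$$\xi^j=e^{-\lambda_j\cdot}P_jx+T_{\lambda_j}v^j+M^j-T_{\lambda_j}M^j.$$
This process is $H_{k_j}$-valued and solves
$$d\xi^j=\lambda_j(v^j-\xi^j)dt+\sqrt\e\,\beta^jdW,\qquad\xi^j_0=P_jx.$$
The sum of the first two terms in the definition of $\xi^j$ has $H$-norm at most $R$. Therefore
\begin{equation}\label{xi}
\xi^j\to v\ \text{ in }\VV,\qquad\PP\big(\sup_t\|\xi^j_t\|\ge R+1\big)\le1/j.
\end{equation}
Finally let $\sigma_j=\sigma\wedge\inf\{t:\|\xi^j_t\|\ge R+1\}$ and
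$$\rho^j_t=1_{\{t<\sigma_j\}}\exp\Big(-K\int_0^t\big(f+N(\xi^j)\big)ds\Big).$$

\noindent\textbf{Step 4: the key estimate.} We claim that for every $\delta>0$
\begin{equation}\label{key}
\limsup_{j\to\infty}\ \limsup_{n\to\infty}\ \PP\Big(\int_0^TD(u^n,\xi^j)dt>\delta\Big)\le3\pi(R).
\end{equation}
Let $n\ge k_j$. Then $u^n-\xi^j\in H_n$ and $\hs{P_nB(u^n)Q_n-\beta^j}\le\hs{B(u^n)-\beta^j}$. Apply It\^o's formula to
$$\exp\Big(KR-K\int_0^t\big(f+N(u^n)+N(\xi^j)\big)ds\Big)\|u^n_t-\xi^j_t\|^2$$
on $[0,\tau_n\wedge\sigma_j]$. The stochastic integral is a martingale by (\ref{gr}). Using (\ref{def}) with $R+1$ in place of $R$, we get
\begin{equation}\label{ito}
c\,\E\int_0^T\rho^jw^nD(u^n,\xi^j)dt\le e^{KR}\|P_nx-P_jx\|^2+\E\int_0^T\rho^jw^n\,\Psi_j\big(u^n,B(u^n)\big)dt,
\end{equation}
where, for $z\in V$ and $G\in L_2(U,H)$,
$$\Psi_j(z,G)=2\la A(\xi^j)-\lambda_j(v^j-\xi^j),z-\xi^j\ra+\e\hs{G-\beta^j}^2-\e\hs{G-B(\xi^j)}^2.$$

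The function $\Psi_j$ is affine in $(z,G)$. By (H4) and (\ref{gr}) we have $\rho^jA_i(\xi^j)\in L^{\alpha_i'}(\Omega_T;V_i^*)$ for $i\ge1$, $\rho^jA_0(\xi^j)\in L^1(\Omega_T;H)$, $\rho^jB(\xi^j)\in L^2$ and $\rho^j\Psi_j(0,0)\in L^1$. The processes $\rho^j(v^j-\xi^j)$ and $\beta^j$ are bounded. Moreover $y=wv$ and $b=w\beta$ wherever $\rho^j\ne0$. By Step 2, the last term of (\ref{ito}) therefore converges to $\E\int_0^T\rho^jw\Psi_j(v,\beta)dt$ as $n\to\infty$. Now
$$-2\la v^j-\xi^j,v-\xi^j\ra\le\|v^j-v\|^2.$$
With (\ref{vj}) this gives
\begin{multline*}
c\,e^{-KR}\limsup_n\E\int_0^T\rho^jw^nD(u^n,\xi^j)dt\\
\le\|x-P_jx\|^2+\frac1j+\E\int_0^T\Big(2\rho^j|\la A(\xi^j),v-\xi^j\ra|+\hs{\beta-\beta^j}^2\Big)dt.
\end{multline*}
The right side tends to $0$ as $j\to\infty$. For the term containing $A$, use (\ref{young}) and let $\eta\to0$ last: by (\ref{xi}), $\E\int N(\xi^j)dt$ is bounded and $\E\int N(v-\xi^j)dt\to0$, while $\E\int\rho^jf\|v-\xi^j\|^2dt\to0$ by dominated convergence.

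By (\ref{tight}), (\ref{sig}) and (\ref{xi}), we have $\rho^jw^n\ge e^{-K(\|f\|_{L^1}+L)}$ on $[0,T)$ outside an event of probability at most $3\pi(R)+1/j+C/L$, where $C=\sup_j\E\int N(\xi^j)dt$. Apply Markov's inequality and let $n$, $j$ and $L$ tend to infinity in this order. This proves (\ref{key}).

\medskip
\noindent\textbf{Step 5: passage to the limit.} Since $R$ is arbitrary, (\ref{key}) and the triangle inequality show that $(u^n,B(u^n))$ is Cauchy in probability in $L^2(0,T;H\times L_2(U,H))$. Call the limit $(u,\bar B)$ and pass to a subsequence that converges a.e.\ on $\Omega_T$. By reflexivity, $N$ extended by $+\infty$ is lower semicontinuous on $H$. Hence (\ref{tight}) and Fatou's lemma give
$$\operatorname*{ess\,sup}_t\|u_t\|+\int_0^TN(u_t)dt\le\liminf_n\Gamma_T(u^n)<\infty\quad\text{a.s.}$$
For each $R$ we have $w^n(u^n-u)\to0$ a.e., boundedly on each set $\{\|u\|\le L\}$. Thus $y=wu$, that is, $v=u$ on $\{t<\sigma\}$.

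By (\ref{tight}) and (\ref{gr}), the sequences $\|u^n\|_V$ and $\|A(u^n)\|_{V^*}$ are bounded in measure on $\Omega_T$. Since $H$ is dense in $V^*$, it follows that
\begin{equation}\label{wk}
\la\chi,u^n-u\ra\to0\ \text{ in measure, for every measurable }\chi:\Omega_T\to V^*.
\end{equation}
Next,
$$|\la A(u^n),u^n-u\ra|\le D(u^n,\xi^j)+\|A(u^n)-A(\xi^j)\|_{V^*}\|\xi^j-u\|_V+|\la A(\xi^j),u^n-u\ra|.$$
Let $n\to\infty$ and then $j\to\infty$. By (\ref{sig}), (\ref{xi}), (\ref{key}) and (\ref{wk}), the measure of the set where the left side exceeds a given $\delta>0$ has upper limit at most $5T\pi(R)$. As $R$ is arbitrary,
\begin{equation}\label{pm}
\la A(u^n),u^n-u\ra\to0\ \text{ in measure}.
\end{equation}
Now (H3), (\ref{wk}) and (\ref{pm}) give $B(u^n)\to B(u)$ in measure, so $\bar B=B(u)$.

To identify the drift, fix $z\in V$. By (H3) there is a sequence $\Lambda_n$, bounded in measure, such that for all $s\in(0,1]$
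$$\la A(u^n)-A(u-sz),u^n-u+sz\ra\le\Lambda_n\|u^n-u+sz\|^2.$$
By (\ref{wk}) and (\ref{pm}) it follows that
$$\la A(u^n)-A(u),z\ra\le\la A(u-sz)-A(u),z\ra+s\Lambda_n\|z\|^2+o(1),$$
where $o(1)\to0$ in measure for fixed $s$. Let $n\to\infty$ and then $s\to0$, and repeat the argument with $-z$. We obtain $\la A(u^n)-A(u),z\ra\to0$ in measure. By (\ref{gr}), the functions $t\mapsto\|A(u^n_t)\|_{V^*}$ are equi-integrable, uniformly in $n$ and in $\omega\in\{\Gamma_T(u^n)\le R\}$. With (\ref{tight}) this shows that $\int_0^T|\la A(u^n)-A(u),z\ra|dt\to0$ in probability.

We can now pass to the limit in the equation for $\la u^n,e_k\ra$, for each $k$, and find
$$u_t=x+\int_0^tA(u_s)ds+\sqrt\e\int_0^tB(u_s)dW_s\quad\text{a.e.\ on }\Omega_T.$$
The continuous version of $u$ is a solution. It is adapted to the augmented filtration of $W$ because each $u^n$ is.

\medskip
\noindent\textbf{Step 6: the deterministic equations.} Consider the drifts
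$$A(t,u,\delta_u)\qquad\text{and}\qquad A(t,u,\delta_{X^{0,x}_t})+B(t,u,\delta_{X^{0,x}_t})\phi_t,$$
with zero diffusion and with $B\phi$ counted as part of $A_0$. They satisfy (H1) by the continuity shown in Section 3.1. They satisfy (H2)--(H4) with $C(f+\|\phi\|_U^2)$ in place of $f$ and a larger $K_R$. Here we use $\W_q(\delta_u,\delta_v)=\|u-v\|$, the bound (\ref{gr}), and the inequality
\begin{equation}\label{ctl}
2\la G\phi,z\ra\le\hs G^2+\|\phi\|_U^2\|z\|^2.
\end{equation}
The result just proved thus solves first (\ref{lim}) and then (\ref{sk}). \qed

\subsection{Verification of Condition (A)}
\begin{lemma}\label{cmp}
Let $\e\le\e_0$ and $\phi\in\mathcal A_M$, and let $x$ and two flows $\mu,\nu$ be bounded by $r$. Let $Y$ solve (\ref{ref}), and let $\bar Y$ solve (\ref{ref}) with $(0,\nu)$ in place of $(\e,\mu)$. Put $g=f+N(Y)+N(\bar Y)$ and $\Omega_0=\{\Gamma_T(Y)<R_0\}$. There is a random variable $\zeta\ge0$ with $\E\zeta^{q/2}\le C\e^{q/4}$ such that, on $\Omega_0$, we have $\int_0^Tg\,dt\le C$ and
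$$\sup_{s\le t}\|Y_s-\bar Y_s\|^2+\int_0^tS(Y_s,\bar Y_s)ds\le C\Big(\zeta+\int_0^tg_s\W_q(\mu_s,\nu_s)^2ds\Big),\qquad t\le T.$$
The constant $C$ depends only on $r$ and $M$.
\end{lemma}
\begin{proof}
By Lemma \ref{en}(ii), $\Gamma_T(\bar Y)<R_0$ a.s., which gives the bound on $\int g$. Let $Z=Y-\bar Y$, $\tau=\tau_{R_0}(Y)$ and
$$\zeta=\e\int_0^\tau\hs{B(Y,\mu)}^2ds+2\sqrt\e\sup_{t\le\tau}\Big|\int_0^t\la Z,B(Y,\mu)dW\ra\Big|.$$
The moment bound follows from (\ref{gr}) and the Burkholder-Davis-Gundy inequality. On $\Omega_0$, It\^o's formula, (\ref{ctl}) and (H3) give
$$\|Z_t\|^2+K_{R_0}^{-1}\int_0^tS(Y,\bar Y)ds\le\zeta+\int_0^t\Big[\big(K_{R_0}g+\|\phi\|_U^2\big)\|Z\|^2+K_{R_0}g\,\W_q(\mu,\nu)^2\Big]ds.$$
Gronwall's lemma, applied pathwise, completes the proof.
\end{proof}

\begin{lemma}\label{lln}
Let $O\subset H$ be bounded. There is $C$ such that every solution $X^{\e,x}$ of (\ref{mv}) with $x\in O$ and $\e\le\e_0$ satisfies
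$$\sup_t\|\Law_{X^{\e,x}_t}\|_q+\sup_t\|X^{0,x}_t\|\le C,\qquad\sup_t\W_q\big(\Law_{X^{\e,x}_t},\delta_{X^{0,x}_t}\big)\le C\e^{1/4}.$$
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{en}(iii) and Gronwall's lemma. For the second, let
$$\psi(t)=\E\|X^{\e,x}_t-X^{0,x}_t\|^q=\W_q\big(\Law_{X^{\e,x}_t},\delta_{X^{0,x}_t}\big)^q.$$
Apply Lemma \ref{cmp} with $\phi=0$, $Y=X^{\e,x}$ and $\bar Y=X^{0,x}$. On $\Omega_0$, H\"older's inequality for the measure $g_sds$ gives
$$\|X^{\e,x}_t-X^{0,x}_t\|^q\le C\Big(\zeta^{q/2}+\int_0^tg_s\psi(s)ds\Big).$$
On $\Omega_0^c$ we use the Cauchy-Schwarz inequality and Lemma \ref{en}(ii). Altogether,
$$\psi(t)\le C\e^{q/4}+C2^{-1/(8\e)}+C\int_0^t\E[1_{\Omega_0}g_s]\,\psi(s)ds.$$
Since $\int_0^T\E[1_{\Omega_0}g_s]ds\le C$, Gronwall's lemma gives $\psi\le C\e^{q/4}$.
\end{proof}

To obtain convergence in $E$ we use H\"older's inequality in the following form. For $i\in J$ and paths with $\Gamma_T(Y),\Gamma_T(\bar Y)\le R$,
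\begin{equation}\label{hol}
\int_0^T\|Y-\bar Y\|_{V_i}^{\alpha_i}dt\le C_R\Big(\int_0^TS(Y,\bar Y)dt\Big)^{\alpha_i/\gamma_i}.
\end{equation}

\begin{theorem}\label{cont}
Assume Hypothesis \ref{hyp}. If $\phi^n\to\phi$ in $S_M$, then $\bar X^{x,\phi^n}\to\bar X^{x,\phi}$ in $E$.
\end{theorem}
\begin{proof}
By Lemma \ref{en}(ii), $\Gamma_T$ is bounded on these paths. Let $Z^n=\bar X^{x,\phi^n}-\bar X^{x,\phi}$ and $G_t=B(t,\bar X^{x,\phi}_t,\delta_{X^{0,x}_t})$. By (\ref{gr}), $G\in L^2(0,T;L_2(U,H))$. The chain rule, (\ref{ctl}), (H3) and Gronwall's lemma give
\begin{equation}\label{zz}
\sup_t\|Z^n_t\|^2+\int_0^TS(\bar X^{x,\phi^n},\bar X^{x,\phi})dt\le C\sup_t\Big|\int_0^t\la\phi^n_s-\phi_s,G_s^*Z^n_s\ra_Uds\Big|.
\end{equation}
By (\ref{hol}), it suffices to show that every subsequence has a further subsequence along which the right side tends to $0$.

By (\ref{gr}), the derivatives of the $Z^n$ are bounded in $L^1(0,T;V^*)$. For each $k$ the functions $\la Z^n,e_k\ra$ thus have uniformly bounded variation. By Helly's selection theorem and the bound in $H$, there is a subsequence along which $Z^n_t$ converges weakly in $H$, for every $t$, to some $Z_t$. Each $G_t^*$ is compact, so $G^*Z^n\to G^*Z$ pointwise and, by dominated convergence, in $L^2(0,T;U)$. We may therefore replace $Z^n$ by $Z$ on the right side of (\ref{zz}). The functions $t\mapsto\int_0^t\la\phi^n-\phi,G^*Z\ra_Uds$ are equicontinuous and tend to $0$ pointwise, hence uniformly.
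\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Theorem \ref{cont} is Condition (A)(ii). It also shows that $\G^0_x$, extended by $0$ off the Cameron-Martin space, is measurable. By uniqueness $\bar X^{x,\phi}_t$ depends only on $\phi|_{[0,t]}$, so $\bar X^{x,\phi}$ is adapted when $\phi\in\mathcal A_M$.

Let $\mu_t=\Law_{X^{\e,x}_t}$. Theorem \ref{wp}, applied to this flow, shows that $X^{\e,x}=\G^\e_x(\sqrt\e W)$ for a measurable map $\G^\e_x$. Let $\phi\in\mathcal A_M$. By Girsanov's theorem, $W+\e^{-1/2}\int_0^\cdot\phi_sds$ is a cylindrical Wiener process under an equivalent measure. Hence $Y=\G^\e_x(\sqrt\e W+\int_0^\cdot\phi_sds)$ solves (\ref{ref}) with control $\phi$ and the same flow $\mu$.

Apply Lemma \ref{cmp} with $\bar Y=\bar X^{x,\phi}$ and $\nu_t=\delta_{X^{0,x}_t}$. By Lemmas \ref{lln} and \ref{en}(ii),
$$\E\Big[1_{\Omega_0}\Big(\sup_t\|Y_t-\bar Y_t\|^2+\int_0^TS(Y,\bar Y)dt\Big)\Big]\le C\sqrt\e,\qquad\PP(\Omega_0^c)\le2^{-1/(4\e)},$$
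where $C$ depends only on $O$ and $M$. Together with (\ref{hol}) this proves Condition (A)(i), and Lemma \ref{crit} gives the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{ex}}
\textbf{Case (E2).} Let $Y^\mu$ solve (\ref{ref}) with $\phi=0$. By Lemma \ref{en}, the map $\mu\mapsto(\Law_{Y^\mu_t})_t$ preserves the set of continuous flows with
$$\|\mu_t\|_q^q\le C_0(1+\|x\|^q)\exp\Big(C_0\int_0^tf\,ds\Big).$$
This set is complete for the distance $\sup_t\W_q$. Since $(q-1)\e\le1$, It\^o's formula for $(\eta+\|Y^\mu-Y^\nu\|^2)^{q/2}$, followed by Gronwall's lemma and $\eta\to0$, gives
$$\E\|Y^\mu_t-Y^\nu_t\|^q\le C\int_0^tf(s)\W_q(\mu_s,\nu_s)^qds.$$
Some iterate of the map is therefore a contraction, which gives existence. The same inequality gives uniqueness.

\medskip
\noindent\textbf{Case (E1).} We use a delay approximation and a compactness argument of Aubin-Lions-Simon type \cite{Si} for the laws. Applying Theorem \ref{wp} successively on $[0,1/k],[0,2/k],\dots$, we obtain a solution $X^k$ of (\ref{ref}) with $\phi=0$ and $\mu^k_t=\Law_{X^k_{(t-1/k)^+}}$. By Lemma \ref{en}(iii) and Gronwall's lemma, these flows are bounded uniformly in $k$. Parts (i) and (ii) of that lemma then hold uniformly in $k$.

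Since $\K:V\to H$ is compact and $V$ is reflexive, for every $\eta>0$ we have $\|\K z\|\le\eta\|z\|_V+C_\eta\|z\|_{V^*}$. We use this inequality, the equation and (\ref{gr}) on the event $\{\Gamma_T(X^k)<R\}$, and the Cauchy-Schwarz inequality on its complement. For $h\le1\wedge T$ we find
\begin{equation}\label{shift}
\E\int_0^{T-h}\|\K(X^k_{t+h}-X^k_t)\|dt\le C_R(\eta+C_\eta\sqrt h)+C\pi(R)^{1/2}.
\end{equation}
The left side thus tends to $0$ as $h\to0$, uniformly in $k$.

Let $\nu^k_t=\Law_{\K X^k_t}$, and replace it by its time average on each cell of a uniform partition of $[0,T]$. By (\ref{shift}) and the convexity of $\W_1$, the error in the distance $\int_0^T\W_1dt$ tends to $0$ with the mesh, uniformly in $k$. On a fixed cell $\Delta$, the averages give mass at most $\pi(R)+R/(L|\Delta|)$ to the complement of the compact set $\K\{N\le L\}$. They also have bounded moments of order $2q$, so they are relatively compact for $\W_1$. Hence $(\nu^k)$ is totally bounded for $\int_0^T\W_1dt$.

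By (\ref{shift}) again, along a subsequence both $\nu^k_t$ and $\tilde\nu^k_t:=\mu^k_t\circ\K^{-1}$ converge in $\W_1$, for a.e.\ $t$, to the same limit $\nu_t$. By the moment bound, $\nu$ can be taken to be a flow and the convergence holds in $\W_q$.

Let $X$ be the solution given by Theorem \ref{wp} for $(A',B')$ and the flow $\nu$. Fix $\delta\in(0,1)$ and a large $R$, and put
$$Z=X^k-X,\qquad g=f+N(X^k)+N(X),\qquad\Delta_k=\{t:\W_q(\tilde\nu^k_t,\nu_t)>\delta\}.$$
Then $|\Delta_k|\to0$. We estimate the drift of $\|Z\|^2$ before $\tau=\tau_R(X^k)\wedge\tau_R(X)$. Off $\Delta_k$ we use (H3) directly. On $\Delta_k$ we add and subtract the coefficients at $(X,\tilde\nu^k_t)$ and use (H3) with equal measures, which is possible since $2\e\le1$. The remaining terms are bounded by (\ref{gr}) and the interchanged form of (\ref{young}). In both cases the drift is at most
$$C_Rg\|Z\|^2+C_R\delta g+C_{R,\delta}1_{\Delta_k}\big(f+N(X)\big).$$
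Since $\int_0^\tau g\,ds\le C_R$, It\^o's formula with the weight $\exp(-C_R\int_0^tg\,ds)$ gives
$$\E\|Z_{t\wedge\tau}\|^2\le C_R\delta+C_{R,\delta}\,\E\int_0^{\tau_R(X)}1_{\Delta_k}\big(f+N(X)\big)ds.$$
Let $k\to\infty$, then $\delta\to0$, then $R\to\infty$. We obtain $X^k_t\to X_t$ in probability for every $t$. Thus $\nu_t=\Law_{\K X_t}$ for a.e.\ $t$, and $X$ solves (\ref{mv}). \qed

\section{Application to examples}
Let $\Lambda\subset\R^d$ be open, possibly unbounded, and let $p\in(1,\infty)$. Take $U=\ell^2$, so that $W=(W^k)$ is a sequence of independent Brownian motions. In the first two examples, $a,F,G$ are Borel maps on $[0,T]\times H\times\Pq$ with values in $[a_0,\infty)$, $H$ and $L_2(U,H)$ respectively, where $a_0>0$. We assume that they are bounded and Lipschitz on bounded subsets of $H\times\Pq$, uniformly in $t$, and that
$$2\la F(t,u,\mu),u\ra+\hs{G(t,u,\mu)}^2\le C(1+\|u\|^2+\|\mu\|_q^2).$$
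The Borel fields $\sigma_k:[0,T]\times\Lambda\to\R^d$ are only required to satisfy $\sup_{t,y}\sum_k|\sigma_k(t,y)|^2<\infty$. One computation covers both examples.

\begin{lemma}\label{pl}
Let $\ell=1$ and $\|u\|_V=\|u\|+\|Lu\|_{L^p}$, where $L:V\to L^p(\Lambda;\R^l)$ is linear. Let $\Sigma_t:L^2(\Lambda;\R^l)\to L_2(U,H)$ be uniformly bounded linear operators, strongly measurable in $t$. Define
\begin{align*}
\la A(t,u,\mu),z\ra&=-a(t,u,\mu)\int_\Lambda|Lu|^{p-2}Lu\cdot Lz\,dy+\la F(t,u,\mu),z\ra,\\
B(t,u,\mu)&=\Sigma_t\big(|Lu|^{p/2-1}Lu\big)+G(t,u,\mu).
\end{align*}
Then Hypothesis \ref{hyp} holds with $\alpha_1=p$ and $J=\{1\}$. If $a$ depends only on $t$ and $F,G$ are globally Lipschitz, then (E2) holds.
\end{lemma}
\begin{proof}
Take $A_0=F$. Conditions (H1) and (H4) are immediate. Condition (H2) holds for small $\kappa$, because $K_R^{-1}\|u\|_V^p\le a_0\|Lu\|_{L^p}^p+1$ for $\|u\|\le R$ and large $K_R$.

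For (H3), recall that for vectors $\xi,\xi'$ the three quantities
$$(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi')\cdot(\xi-\xi'),\quad\big||\xi|^{p/2-1}\xi-|\xi'|^{p/2-1}\xi'\big|^2,\quad(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2$$
are comparable. Put $z=u-v$ and $\mathcal D=\int_\Lambda(|Lu|+|Lv|)^{p-2}|Lz|^2dy$. By the Cauchy-Schwarz inequality, $\int_\Lambda|Lv|^{p-1}|Lz|dy\le C\mathcal D^{1/2}(N(u)+N(v))^{1/2}$. Hence
$$2\la A_1(u,\mu)-A_1(v,\nu),z\ra\le-c\mathcal D+C\big(N(u)+N(v)\big)|a(u,\mu)-a(v,\nu)|^2.$$
The squared increment of the first term of $B$ is at most $C\mathcal D$. The constants $c,C$ do not depend on $R$, so this increment is absorbed for small $\kappa$. Finally, $S(u,v)\le C_R(\mathcal D+\|z\|^2)$. Indeed $\|Lz\|_{L^p}^p\le\mathcal D$ if $p\ge2$, while $\|Lz\|_{L^p}^2\le\mathcal D\,(\|Lu\|_{L^p}+\|Lv\|_{L^p})^{2-p}$ if $p<2$, by H\"older's inequality.
\end{proof}

\subsection{McKean-Vlasov stochastic porous media equation}
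Suppose that $d\ge3$ or that $\Lambda$ satisfies the Poincar\'e inequality. Let $H$ be the dual of the completion of $C_0^\infty(\Lambda)$ under $\|\nabla\cdot\|_{L^2}$, and let $V=H\cap L^p(\Lambda)$. Consider
\begin{equation}\label{pme}
dX=\big[a\,\Delta(|X|^{p-2}X)+F\big]dt+\sqrt\e\sum_k\operatorname{div}\big(\sigma_k|X|^{p/2-1}X\big)dW^k+\sqrt\e\,G\,dW,
\end{equation}
where $a,F,G$ are evaluated at $(t,X_t,\Law_{X_t})$. For $p<2$ this is a fast diffusion equation. Since $\operatorname{div}:L^2(\Lambda;\R^d)\to H$ is a contraction, Lemma \ref{pl} applies with $Lu=u$, and Theorem \ref{main} gives the following.

\begin{theorem}
Every family of solutions of (\ref{pme}) satisfies the LDP on $C([0,T];H)\cap L^p(0,T;V)$, uniformly over bounded sets of initial values.
\end{theorem}

Solutions exist in the globally Lipschitz case of Lemma \ref{pl}. They also exist for general $a,F,G$ if $\Law_{X_t}$ is replaced by $\Law_{\K X_t}$, with $\K$ as in (E1).

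\subsection{McKean-Vlasov stochastic $p$-Laplace equation}
Let $H=L^2(\Lambda)$ and let $V$ be the completion of $C_0^\infty(\Lambda)$ under $\|u\|_{L^2}+\|\nabla u\|_{L^p}$. Consider
\begin{equation}\label{ple}
dX=\big[a\operatorname{div}(|\nabla X|^{p-2}\nabla X)+F\big]dt+\sqrt\e\sum_k|\nabla X|^{p/2-1}\sigma_k\cdot\nabla X\,dW^k+\sqrt\e\,G\,dW.
\end{equation}
Here Lemma \ref{pl} applies with $L=\nabla$.

\begin{theorem}
For every open $\Lambda$ and every $p>1$, every family of solutions of (\ref{ple}) satisfies the LDP on $C([0,T];H)\cap L^p(0,T;V)$, uniformly over bounded sets of initial values.
\end{theorem}

\begin{Rem}
Solutions exist in the same cases as for (\ref{pme}). If $p>2d/(d+2)$, Rellich's theorem allows $\K$ to be multiplication by any bounded function that vanishes at infinity. For $\Lambda=\R^d$ and $p\ne2$, equation (\ref{ple}) lies outside \cite{HLL,PSZZ,TV} even when $a=1$ and $F=G=0$.
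\end{Rem}

We next consider a fractional equation on $\R^d$. Let $s\in(0,1)$, $p_1,p_2>2$, $q=2$ and $H=L^2(\R^d)$, and consider
\begin{equation}\label{fr}
\begin{aligned}
dX={}&\Big[-(-\Delta)^s_{p_1}X-\sum_{i=1}^2|X|^{p_i-2}X+F(t,X,\Law_X)\Big]dt\\
&+\sqrt\e\sum_kb_k(t,\cdot,X,\Law_X)\,dW^k.
\end{aligned}
\end{equation}
Here $F$ is $H$-valued and globally Lipschitz, uniformly in $t$, and $F(\cdot,0,\delta_0)$ is bounded. The $b_k$ are Borel functions such that, for some $h\in L^1(\R^d)$, we have $\sum_k|b_k(t,y,0,\delta_0)|^2\le h(y)$ and
$$\sum_k|b_k(t,y,\xi,\mu)-b_k(t,y,\xi',\nu)|^2\le C\sum_{i=1}^2(1+|\xi|+|\xi'|)^{p_i^*-2}|\xi-\xi'|^2+h(y)\W_2(\mu,\nu)^2.$$

\begin{theorem}\label{frac}
If $2\le p_i^*\le p_i$ for $i=1,2$, then (\ref{fr}) has a unique solution for small $\e$. The solutions satisfy the LDP on
$$C([0,T];L^2)\cap L^{p_1}(0,T;W^{s,p_1})\cap L^{p_2}(0,T;L^{p_2}),$$
uniformly over bounded sets of initial values.
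\end{theorem}
\begin{proof}
Take $V_1=H\cap W^{s,p_1}$, $V_2=H\cap L^{p_2}$, $\alpha_i=p_i$ and $J=\{1,2\}$. Conditions (H1) and (H4) follow from dominated convergence and H\"older's inequality. Let $z=u-v$, let $[\cdot]_{s,p_1}$ be the Gagliardo seminorm, and put
$$\mathcal D=[z]_{s,p_1}^{p_1}+\sum_{i=1}^2\int_{\R^d}(|u|+|v|)^{p_i-2}z^2dy,\qquad\mathcal R=\|z\|^2+\W_2(\mu,\nu)^2.$$
The vector inequalities in the proof of Lemma \ref{pl} and the assumption $p_i^*\le p_i$ give
$$2\la A(u,\mu)-A(v,\nu),z\ra\le-c\mathcal D+C\mathcal R,\qquad\hs{B(u,\mu)-B(v,\nu)}^2\le C(\mathcal D+\mathcal R),$$
and $S(u,v)\le C_R(\mathcal D+\|z\|^2)$. Thus (H3) and (E2) hold for small $\kappa$. Taking $(v,\nu)=(0,\delta_0)$ gives (H2).
\end{proof}

\begin{Rem}
Wang, Chen and Wang \cite{WCW} prove well-posedness for $p_i^*<p_i$ and the uniform LDP for $p_i^*\le(p_i+2)/2$. They note that their method fails for larger exponents, and Theorem \ref{frac} covers that range. Their Conditions A and B allow more general kernels and reaction terms. After integration in space these conditions give the same coercivity, monotonicity and growth bounds, with $C$ replaced by an integrable function of $t$. Theorem \ref{main} therefore applies under their well-posedness assumptions alone.
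\end{Rem}

\subsection{The critical variational setting}\label{cv}
In \cite{TV}, $V$ is a Hilbert space, $A(t,u)=-\mathsf A(t,u)u+\mathsf F(t,u)$ and $B(t,u)=\mathsf B(t,u)u+\mathsf G(t,u)$. On each ball of $H$, the operators $\mathsf A(t,u):V\to V^*$ and $\mathsf B(t,u):V\to L_2(U,H)$ are bounded and Lipschitz in $u\in H$, and
$$2\la\mathsf A(t,u)z,z\ra-\hs{\mathsf B(t,u)z}^2\ge\theta_R\|z\|_V^2-C_R\|z\|^2,\qquad\theta_R>0.$$
With $z=u-v$, the increments of $\mathsf F$ in $V^*$ and of $\mathsf G$ in $L_2(U,H)$ are bounded by finite sums of terms $C_R(1+\|u\|_\beta^\rho+\|v\|_\beta^\rho)\|z\|_\beta$. Here $\frac12<\beta<1$, $\rho(2\beta-1)\le2-2\beta$, and the interpolation norm satisfies $\|z\|_\beta\le C\|z\|^{2-2\beta}\|z\|_V^{2\beta-1}$. By Young's inequality each such term is at most
$$\eta\|z\|_V+C_{R,\eta}(1+\|u\|_V+\|v\|_V)\|z\|.$$
The same bound holds for $(\mathsf A(t,u)-\mathsf A(t,v))v$ and $(\mathsf B(t,u)-\mathsf B(t,v))v$. Choosing $\eta$ small gives (H3) with $\ell=1$, $\alpha_1=2$, $J=\{1\}$ and $\kappa=1$. Conditions (H1), (H2) and (H4) follow directly from the continuity, coercivity and growth assumptions of \cite{TV}. Thus Theorem \ref{main} contains \cite[Theorem 2.6]{TV} and makes it uniform over bounded sets. This includes the 2D Navier-Stokes equations with transport noise on unbounded domains.

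\subsection{McKean-Vlasov stochastic differential equations}\label{sde}
Let $V=H=\R^d$. Then (E1) holds with $\K=\mathrm{id}$ and $N$ is bounded on balls, so we obtain the following.

\begin{theorem}
Let $A,B$ be Borel, continuous in the state and bounded on bounded subsets of $[0,T]\times\R^d\times\mathscr P_q(\R^d)$. Suppose that $2\la A,u\ra+\kappa\hs B^2\le C(1+|u|^2+\|\mu\|_q^2)$ for some $\kappa>0$, and that on bounded sets the sum of the first two terms in (H3) is at most $C_R(|u-v|^2+\W_q(\mu,\nu)^2)$. Then (\ref{mv}) has solutions for $\e\le\e_0$, and every family of solutions satisfies the LDP on $C([0,T];\R^d)$, uniformly over bounded sets of initial values.
\end{theorem}

\begin{Rem}
Under these assumptions uniqueness may fail for every $\e>0$, by the mechanism found by Scheutzow \cite{Sch}. Consider, in $\R^2$ and with initial value $0$,
$$dX^{(1)}=\sqrt\e\,dW,\qquad dX^{(2)}=\min\big\{1,e^{(X^{(1)})^4}|\E X^{(2)}|\big\}dt.$$
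Its solutions correspond, through $h(t)=\E X^{(2)}_t$, to those of
$$h'=\E\min\{1,e^{\e^2W_t^4}|h|\},\qquad h(0)=0.$$
One solution is $h=0$. At $h=e^{-1/t^4}$ the right side is at least $\PP(|W_t|\ge1/(t\sqrt\e))$, which for small $t$ exceeds $e^{-1/(\e t^3)}$ and hence $(e^{-1/t^4})'$. So $e^{-1/t^4}$ is a subsolution near $0$, and the maximal solution is not zero. Both families of solutions satisfy the same LDP.
\end{Rem}

\end{document}
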